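# Weak-damping solution of resonant two-magnon Raman scattering with final-state interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spin-density-wave theory of Chubukov and Frenkel, resonant two-magnon Raman scattering is governed by a diagram whose three energy denominators can vanish together. We solve the problem of this diagram coupled to the magnon–magnon interaction in the limit of weak fermion damping $\Gamma$, keeping the full square-lattice dispersions and all ladder terms. The resonance condition reduces to one cubic equation. Inside the resonant region the intensity grows as $\Gamma^{-2}$, with a coefficient that we find in closed form. It grows as $\Gamma^{-5/2}$ on the boundary of the region and as $\Gamma^{-1}$ at the top of the fermion band, and we give both scaling functions. In all three regimes the leading term is independent of the magnon interaction. The intensity is therefore not the product of a resonant factor and the Loudon–Fleury line shape, as earlier analytic treatments had it.

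## I. INTRODUCTION

Two-magnon Raman scattering is a standard measurement of the exchange constant $J$ in insulating cuprates. Far below the charge gap it is described by the Loudon–Fleury coupling [1,2], and the attraction between the magnons produces a peak at a transferred frequency near $2.8J$. The experiments, however, use photons above the gap, where the peak height depends strongly on the photon energy [3].

Chubukov and Frenkel (CF) [4] traced this dependence to a *triple resonance* in the spin-density-wave (SDW) theory of the Hubbard model. They located the resonance analytically for two magnon directions and at several special points, and evaluated its amplitude for parabolic bands and isotropic magnons. Near the top of the band they found an intensity that rises as the inverse first power, and finally the inverse cube, of the detuning. They treated the resonance and the magnon interaction as independent, and singled out the coupled problem as the main one left open.

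Two later papers took it up. Schönfeld, Kampf and Müller-Hartmann [5] studied the resonant region and the line shape numerically. Morr and Chubukov [6] computed all ladder terms numerically at finite damping. In their analytic treatment, the most complete we know of, they dropped the lowest terms of the ladder and expanded the dispersions. This gave a resonant factor multiplied by the Loudon–Fleury profile, as CF had conjectured.

We answer four questions that these works leave without a controlled analytic solution.

(a) *Where is the resonance for a general magnon direction?* It is given by the cubic equation (13).

(b) *What is the line shape on the lattice?* It is Eq. (24) inside the resonant region and Eq. (26) on its boundary.

(c) *Does the resonance multiply the two-magnon peak?* At leading order it does not.

(d) *What happens at the top of the band?* The dependence on both photon frequencies and on the damping is Eq. (29).

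Several of our tools are borrowed. The real-space picture of a triple resonance goes back to Martin [7]. For noninteracting phonons and Dirac electrons, Basko [8] obtained the line shape, the $\Gamma^{-2}$ integrated intensity and the polarization memory. We locate singularities by Landau's conditions [9]. The cancellation behind (c) is a lattice analogue of Schmid's theorem in hadron physics, according to which elastic rescattering changes only the phase of a singular partial wave [10]. We derive the form we need.

One comment on scope is needed. As in the resonant calculations of Refs. [4–6], we keep the triple-resonance vertex, treat damping as a parameter, and sum the magnon ladder. Our results are asymptotically exact for that model as $\Gamma\to0$. We make no such claim for the $S=1/2$ Hubbard model, which has been studied on small clusters [11].

Section II expresses the intensity through three integrals. Section III treats the resonance, and Sec. IV includes the magnon interaction and derives the spectra. Section V discusses the results. The error estimates are in the Appendix.

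## II. GENERAL CONSIDERATIONS

We measure energies in units of $4JS$ and count the photon energies from the SDW gap, $\lambda_{i,f}=(\omega_{i,f}-2\Delta)/4JS$. The transferred energy is $\omega=\lambda_i-\lambda_f$. For $S=1/2$ the two-magnon peak is at $\omega\approx1.4$. At large $U$ the energies of a particle–hole pair and of a magnon are

$$\xi_k=4\gamma_k^2,\qquad \Omega_q=\sqrt{1-\gamma_q^2},\qquad \gamma_k=\tfrac12(\cos k_x+\cos k_y). \tag{1}$$

We write $\mathbf l=\mathbf k-\mathbf q$, $\mathbf c=\nabla\Omega_q$, and $\int_k=\int d^2k/(2\pi)^2$ over the magnetic zone. Apart from a constant factor, the vertex of CF is

$$M(\mathbf q)=\int_k\frac{N}{A\,D\,B}, \tag{2}$$

$$\begin{gathered}A=\lambda_i-\xi_k+i\Gamma_k,\qquad B=\lambda_f-\xi_l+i\Gamma_l,\\ D=\tfrac12(A+B+\eta),\qquad \eta=\omega-2\Omega_q,\end{gathered} \tag{3}$$

$$N=(\nabla\gamma_k\cdot\hat{\mathbf e}_i)(\nabla\gamma_l\cdot\hat{\mathbf e}_f^*)\,W,\qquad W=\frac{\gamma_k^2+\gamma_l^2-2\gamma_k\gamma_l\gamma_q}{2\Omega_q}+\frac{\gamma_l^2-\gamma_k^2}{2}. \tag{4}$$

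Here $W$ is the squared magnon emission vertex with its Bogolyubov factors multiplied out. The damping $\Gamma_k$ is $\Gamma$ times any fixed smooth positive function with the symmetry of $\xi_k$, equal to one at $\mathbf k=0$.

The two-magnon Hamiltonian is $H=2\Omega_q+\sum_{jj'}|g_j\rangle V_{jj'}\langle g_{j'}|$, with finitely many smooth form factors and Hermitian $V$. Its scattering matrix is $T=(1-V\Pi)^{-1}V$, where $\Pi_{jj'}=\int_qg_j^*g_{j'}/(\eta+i0)$. We need only that $T$ be finite. For the interaction of CF, proportional to $\gamma_{q-q'}$, this holds at any strength, because the four symmetry channels decouple and each has $\mathrm{Im}\,\Pi<0$ for $0<\omega<2$.

The last intermediate state contains the pair and both magnons, whose Hamiltonians commute. Acting on an exact two-magnon eigenstate of energy $\omega$, its propagator becomes $1/B$. The amplitude to reach that eigenstate is therefore its overlap with $M(\mathbf q)$, taken at fixed $\lambda_i,\lambda_f$ both on and off the mass shell $\eta=0$. Summing over final states and inserting the ladder for the resolvent, we obtain the intensity

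$$R=-\frac1\pi\mathrm{Im}\,\langle M|(\omega-H+i0)^{-1}|M\rangle=R_0-\frac1\pi\mathrm{Im}\big(F_-^\dagger TF_+\big), \tag{5}$$

$$R_0=\int_q|M|^2\delta(\eta),\qquad F_{\pm,j}=\int_q\frac{g_j^*M}{\eta\pm i0}. \tag{6}$$

Equation (5) contains two different rescattering amplitudes. Their difference is $F_+-F_-=-2\pi i\bar M$, where $\bar M_j=\int_qg_j^*M\delta(\eta)$. The Cauchy–Schwarz inequality gives $|\bar M|\le\text{const}\sqrt{R_0}$. Hence, at any damping,

$$|R-R_0|\le\text{const}\cdot F\big(F+\sqrt{R_0}\big),\qquad F=\min(|F_+|,|F_-|). \tag{7}$$

The interaction is thus negligible as soon as *either* amplitude is small compared with $\sqrt{R_0}$.

For a single channel, Eq. (5) can be rewritten as

$$R=R_0+2\,\mathrm{Re}\big(\bar M^*TF_+\big)-\frac1\pi|F_+|^2\,\mathrm{Im}\,T. \tag{8}$$

Up to normalization, $F_+$ is the effective vertex of Ref. [6], and the last term of (8) is the product formula used there.

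Until Sec. IV C we assume $0<\lambda_f<\lambda_i<4$ and $0<\omega<2$.

## III. TRIPLE RESONANCE

### A. Resonance condition

On the mass shell, the triple resonance requires $\mathrm{Re}\,A=\mathrm{Re}\,B=0$ with $\nabla\xi_k$ and $\nabla\xi_l$ antiparallel [4]. We take $\mathbf k$ and $\mathbf l$ in the first magnetic zone and do not fold back $\mathbf q=\mathbf k-\mathbf l$. The photon energies then fix

$$x\equiv\gamma_k=\tfrac12\sqrt{\lambda_i},\qquad y\equiv\gamma_l=\tfrac12\sqrt{\lambda_f},\qquad z\equiv\gamma_q=\pm\sqrt{1-\omega^2/4}. \tag{9}$$

In the coordinates $u=(k_x+k_y)/2$, $w=(k_x-k_y)/2$ the zone is $|u|,|w|<\pi/2$ and $\gamma=\cos u\cos w$. Since $-\ln\gamma$ has a positive Hessian, the energy contours are ovals of positive curvature. The outward normal $\mathbf n$ at $\mathbf k$ is along $(\tan u,\tan w)$. With $\mathbf l=-(u',w')$, the velocities are antiparallel exactly when

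$$\tan u'=\rho\tan u,\qquad\tan w'=\rho\tan w,\qquad\rho>0. \tag{10}$$

Define $s$ and $p$ by $P(t)=(1+t\tan^2u)(1+t\tan^2w)=1+st+pt^2$. Using $z=\cos(u+u')\cos(w+w')$, we find

$$P(1)=x^{-2},\qquad P(\rho^2)=y^{-2},\qquad P(-\rho)=\frac z{xy}. \tag{11}$$

With $\alpha=x^{-2}-1$ and $\beta=y^{-2}-1$, the first two relations give

$$p=\frac{\beta-\alpha\rho^2}{\rho^2(\rho^2-1)},\qquad s=\alpha-p. \tag{12}$$

The third then becomes

$$\alpha\rho^3-\beta=\Big(1-\frac z{xy}\Big)\rho(\rho-1). \tag{13}$$

This cubic replaces the four coupled equations of CF. The angle $\theta$ between $\mathbf n$ and the $k_x$ axis follows from $\cos^22\theta=4p/s^2$.

To count the physical roots, let $\mathbf k$ move along its contour with (10) imposed. Then $\mathbf q$ traces a convex curve $\mathcal C$, the boundary of the vector sum of the two ovals, whose normal is also $\mathbf n$. On $\mathcal C$,

$$\nabla_{u,w}\gamma_q=-xy(1+\rho)\big(\tan u\,(1-\rho\tan^2w),\ \tan w\,(1-\rho\tan^2u)\big).$$

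In the original coordinates this gives

$$|\nabla\gamma_q\times\mathbf n|=xy\rho(1+\rho)\sqrt{p(s^2-4p)/(2s)}. \tag{14}$$

For any $0<x,y<1$, this vanishes only when $\mathbf k$ lies on a diagonal ($p=0$) or on an axis ($s^2=4p$), and these zeros are simple. Thus $\gamma_q$ is strictly monotonic along each octant of $\mathcal C$. Its end values are

$$z_d=xy-\sqrt{(1-x^2)(1-y^2)},\qquad z_a=\Big(\sqrt{xy}-\sqrt{(1-x)(1-y)}\Big)^2. \tag{15}$$

They are never equal, and the case $x=y=1/2$ shows that $z_d<z_a$.

Each sign of $z$ in (9) therefore gives exactly eight resonant points if $z_d<z<z_a$, and none if $z$ lies outside $[z_d,z_a]$. By (12), $\rho$ labels the points of an octant uniquely. The physical root is thus the only one with $\rho>0$ and

$$\frac{y^{-1}-1}{x^{-1}-1}<\rho^2<\frac\beta\alpha .$$

We call the curves $z=z_d$ and $z=z_a$ in the $(\lambda_i,\omega)$ plane *caustics*. On them, $\mathcal C$ is tangent to the mass shell.

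We shall also need the speeds $v=|\nabla\xi_k|$, $v'=|\nabla\xi_l|$ and the contour curvatures $\kappa,\kappa'$. The level-curve formula applied to $-\ln\gamma$ gives $\kappa=(s+2p)/(\sqrt2s^{3/2})$. Primed quantities follow from $s\to\rho^2s$, $p\to\rho^4p$. Hence

$$v=4x^2\sqrt{2s},\qquad v'=4\rho y^2\sqrt{2s},\qquad K\equiv\kappa+\kappa'=\frac{(1+\rho)(s+2\rho p)}{\sqrt2\,\rho\,s^{3/2}}. \tag{16}$$

### B. Raman matrix element

We write each denominator as $1/A=-i\int_0^\infty dt\,e^{itA}$. On the mass shell one of the three time integrals is elementary, and

$$M=2i\int_0^\infty\!d\tau\int_0^\infty\!d\tau'\,\min(\tau,\tau')\int_kN\,e^{i(\tau A+\tau'B)}. \tag{17}$$

Let $k_n,k_t$ and $q_n,q_t$ be the deviations from a resonant point, along and across $\mathbf n$. Then

$$A\simeq v\big(k_n+\tfrac12\kappa k_t^2\big)+i\Gamma_k,\qquad B\simeq v'\big(q_n-k_n+\tfrac12\kappa'(k_t-q_t)^2\big)+i\Gamma_l. \tag{18}$$

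The $k_n$ integral imposes $v\tau=v'\tau'\equiv L$, so that $\min(\tau,\tau')=L/v_>$ with $v_>=\max(v,v')$. The $k_t$ integral is Gaussian. We obtain

$$M\simeq\frac{iN}{\pi vv'v_>}\sqrt{\frac{2\pi i}{K}}\int_0^\infty\!dL\,\sqrt L\,e^{iL(d+i\Lambda)}=\frac{-iN}{\sqrt{2K}\,vv'v_>\,(d+i\Lambda)^{3/2}}. \tag{19}$$

Here $d=q_n+\kappa\kappa'q_t^2/(2K)$ is the signed distance of $\mathbf q$ from $\mathcal C$, and $\Lambda=\Gamma_k/v+\Gamma_l/v'$. For parabolic bands, (19) reproduces the singular term found in the Appendix of CF.

This calculation is a stationary-phase expansion in $\mathbf k$ and $\tau/(\tau+\tau')$, with $\tau+\tau'$ as the large parameter. The stationary point is nondegenerate because $v$, $v'$ and $K$ are positive. It avoids the kink of $\min(\tau,\tau')$ unless $v=v'$, and we exclude that curve of the $(\lambda_i,\omega)$ plane from now on. With the coefficients taken at the nearest point of $\mathcal C$, the local correction to (19) is $O(|d+i\Lambda|^{-1/2})$. The rest of the zone contributes $o(\Gamma^{-1})$, as shown in the Appendix.

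## IV. TWO-MAGNON SCATTERING

### A. Final-state interaction

The amplitudes $F_\pm$ are integrals over $\mathbf k$ and $\mathbf l$ with four denominators. Their time representation has the phase

$$t_AA+t_BB+t_DD+t_\eta\eta=aA+bB+h\eta,$$

where $a=t_A+t_D/2$, $b=t_B+t_D/2$ and $h=t_\eta+t_D/2$. The times $t_A,t_B,t_D$ are nonnegative, while $t_\eta\ge0$ in $F_+$ and $t_\eta\le0$ in $F_-$. Consequently

$$h\ge0\ \text{ in }F_+,\qquad h\le\min(a,b)\ \text{ in }F_-.$$

A divergence requires a *pinch*. This is a point where, at $\Gamma=0$,

$$a\nabla\xi_k+2h\,\mathbf c=0,\qquad b\nabla\xi_l-2h\,\mathbf c=0, \tag{20}$$

with times that are not all zero and are nonzero only for vanishing denominators.

Suppose both fermion velocities are nonzero. If $h\mathbf c=0$, then $a=b=0$ and only $t_\eta$ survives. That would need $\mathbf c=0$ on the mass shell, which is impossible for $0<\omega<2$. So $h\mathbf c\neq0$, the fermion velocities are antiparallel, and $\mathbf c$ is collinear with $\mathbf n$. By (14), $\mathbf k$ and $\mathbf l$ lie on a diagonal or an axis.

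Along these lines the magnon energy is $f(u)=\sin u$ and $f(u)=\sqrt{1-\cos^4u}$, respectively, and $\xi=4-4f^2$. The derivatives are $\cos u$ and $2\cos^3u/\sqrt{1+\cos^2u}$. Both decrease strictly on $(0,\pi)$ and vanish at $\pi/2$. With $u,u'>0$ and $\sigma=u+u'$, Eq. (20) becomes

$$4a\,f(u)f'(u)=4b\,f(u')f'(u')=h\,f'(\sigma). \tag{21}$$

There are two cases.

(i) If $\sigma>\pi/2$, then $h<0$. There is no pinch in $F_+$. A pinch in $F_-$ requires $t_\eta\ne0$, and hence $\eta=0$.

(ii) If $\sigma<\pi/2$, a pinch in $F_-$ requires $4f(u)f'(u)\le f'(\sigma)<f'(u)$, and likewise for $u'$. Thus it requires $\Omega_k<1/4$ and $\Omega_l<1/4$.

Now consider a point where all four denominators vanish. A pinch there is a triple resonance on a symmetry line, so it occurs only on a caustic. In case (i) it does not affect $F_+$. In case (ii), energy conservation $\xi_k-\xi_l=2\Omega_q$ gives

$$\Omega_l^2-\Omega_k^2=\tfrac12f(\sigma)>\tfrac12\Omega_l .$$

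Then $\Omega_l>1/2$, and there is no pinch in $F_-$. At least one of $F_\pm$ is therefore free of such pinches, except possibly where two caustics cross. We exclude those crossing points.

Because $2D=A+B+\eta$, at every other point at most two denominators vanish. The Appendix bounds these contributions by $O(\Gamma^{r-1}\ln\Gamma^{-1})$ for some $r>0$. Together with (7), this yields

$$F=o(\Gamma^{-1}),\qquad R=R_0\,[1+o(1)]+o(\Gamma^{-2}). \tag{22}$$

More is true at generic photon energies. Outside finitely many curves in the $(\lambda_i,\omega)$ plane there are no pinches at all (see the Appendix). Both $F_\pm$ are then bounded, and $R-R_0=O(1)$.

The result has a classical interpretation. The magnons are emitted about a mean free path apart, on a line along $\mathbf n$. They miss each other unless their velocity is also along that line. When they do collide, the collision is elastic and redistributes them over the mass shell without changing their number.

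### B. Raman profile

Inside the resonant region the mass shell crosses $\mathcal C$ transversally. The measure $d^2q\,\delta(\eta)$ then reduces to integration over $d$ with weight $1/(2|\mathbf c\times\mathbf n|)$. The integral of $(d^2+\Lambda^2)^{-3/2}$ over $d$ is $2/\Lambda^2$, and distinct resonant points do not interfere at this order (see the Appendix). Equations (19) and (22) give

$$R=\sum_{\rm points}\frac{|N|^2}{8\pi^2K\,|\mathbf c\times\mathbf n|\,v_>^2\,(v'\Gamma_k+v\Gamma_l)^2}+o(\Gamma^{-2}). \tag{23}$$

From (4), (14) and (16),

$$|N|=\tfrac12xy\rho s\,W\,|\mathbf n\cdot\hat{\mathbf e}_i|\,|\mathbf n\cdot\hat{\mathbf e}_f|,\qquad W=\frac{x^2+y^2-2xyz}{\omega}-\frac\omega8,$$

$$K|\mathbf c\times\mathbf n|=\frac{|z|\,xy\,(1+\rho)^2(s+2\rho p)\,|\sin4\theta|}{4\omega}.$$

Summing over the eight points of each root, we arrive at the line shape

$$\boxed{R=\sum_z\frac{\omega\,xy\,\rho^2\,W^2\,\mathcal P}{1024\pi^2|z|(1+\rho)^2(s+2\rho p)\,|\sin4\theta|\,\max(x^4,\rho^2y^4)\,(\rho y^2\Gamma_k+x^2\Gamma_l)^2}+o(\Gamma^{-2}).} \tag{24}$$

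The sum runs over the signs in (9) for which $z_d<z<z_a$. The factor $\mathcal P$ is the average of $|\mathbf n\cdot\hat{\mathbf e}_i|^2|\mathbf n\cdot\hat{\mathbf e}_f|^2$ over the eight points. In the three linear geometries as labelled by CF ($x'x'$, $x'y'$ and $xy$),

$$\mathcal P_{A_{1g}}=\tfrac14(1+\sin^22\theta),\qquad\mathcal P_{B_{1g}}=\tfrac14\cos^22\theta,\qquad\mathcal P_{B_{2g}}=\tfrac14\sin^22\theta. \tag{25}$$

Equation (24) contains neither a momentum integral nor the interaction $V$.

On a caustic the eight points merge into four. Since the zero of (14) is simple, the distance from $\mathcal C$ varies with arc length $\ell$ along the mass shell as $d\simeq d_0+\Upsilon\ell^2$, with $\Upsilon\ne0$. Here $\Upsilon$ is half the difference of the signed curvatures of the two curves, and $d_0$ measures the detuning from the caustic. For $d_0=O(\Gamma)$, Eqs. (19) and (22) give

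$$\begin{gathered}R=\sum_{\rm points}\frac{|N|^2\;\Phi(d_0\,\mathrm{sgn}\Upsilon/\Lambda)}{16\pi^2K|\mathbf c|\,(vv'v_>)^2\,|\Upsilon|^{1/2}\Lambda^{5/2}}+o(\Gamma^{-5/2}),\\ \Phi(X)=\int_{-\infty}^\infty\frac{dt}{[(X+t^2)^2+1]^{3/2}}.\end{gathered} \tag{26}$$

On the resonant side $\Phi\to2|X|^{-1/2}$, which matches (24). On the other side $\Phi\to(3\pi/8)X^{-5/2}$. By (25), this singularity is absent in $B_{1g}$ on the diagonal caustic and in $B_{2g}$ on the axial one.

### C. Top of the band

The two caustics meet at $\lambda_i=4$, $\omega=1$. There $v=0$ and all magnon directions resonate together. We set

$$\varepsilon=4-\lambda_i=O(\Gamma),\qquad\nu=\omega-1=O(\sqrt\Gamma),\qquad m=\sqrt{(i\Gamma-\varepsilon)/2},\quad\mathrm{Re}\,m>0.$$

Only $\mathbf k$ is now small. The magnon momentum lies near the exact lattice contour $\Omega_q=1/2$, with normal $\mathbf n=\mathbf c/|\mathbf c|$. On this contour $W=1/8$ and $|\nabla\gamma_q|=|\mathbf c|/\sqrt3$. To leading order on the mass shell,

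$$A=2(k^2+m^2),\qquad B=2D=\nu-4|\mathbf c|k_n+i0,\qquad N=-\frac{|\mathbf c|}{16\sqrt3}(\mathbf k\cdot\hat{\mathbf e}_i)(\mathbf n\cdot\hat{\mathbf e}_f^*).$$

We integrate over $k_t$ and put $k_*=\nu/(4|\mathbf c|)$:

$$M\simeq-\frac{(\mathbf n\cdot\hat{\mathbf e}_i)(\mathbf n\cdot\hat{\mathbf e}_f^*)}{1024\sqrt3\,\pi|\mathbf c|}\,I,\qquad I=\int_{-\infty}^\infty\frac{k\,dk}{\sqrt{k^2+m^2}\,(k_*-k+i0)^2}. \tag{27}$$

Write $k_*=m\sinh\chi$ with $|\mathrm{Im}\,\chi|<\pi/2$. For real $m$, the substitution $k=m\sinh t$ gives

$$G\equiv\int\frac{dk}{\sqrt{k^2+m^2}\,(k_*-k+i0)}=\frac{2\chi-i\pi}{m\cosh\chi},$$

and this continues analytically to $\mathrm{Re}\,m>0$. Since $I=-\partial(k_*G)/\partial k_*$,

$$I=-\frac{\Psi(\chi)}m,\qquad\Psi(\chi)=\frac{\sinh2\chi+2\chi-i\pi}{\cosh^3\chi}. \tag{28}$$

Thus $M\sim\Gamma^{-1/2}$. The Appendix shows that the error in (27) is $O(\ln\Gamma^{-1})$, and that $F_-=O(\ln\Gamma^{-1})$ as well. Equation (7) then gives

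$$\boxed{R=\frac{1}{3\cdot2^{22}\pi^4\sqrt{\varepsilon^2+\Gamma^2}}\oint_{\Omega_q=1/2}\frac{d\ell}{|\mathbf c|^3}\,|\mathbf n\cdot\hat{\mathbf e}_i|^2|\mathbf n\cdot\hat{\mathbf e}_f|^2\,|\Psi(\chi)|^2+O\big(\Gamma^{-1/2}\ln\Gamma^{-1}\big).} \tag{29}$$

As a check, take $\varepsilon\gg\Gamma$ and $k_*$ near $k_0=\sqrt{\varepsilon/2}$. Apart from the polarization factor, both (19) and (27) give $|M|=\sqrt{k_0}\,|d+i\Lambda|^{-3/2}/(1024\sqrt6\,|\mathbf c|)$, with $d=k_*-k_0$ and $\Lambda=\Gamma/(4k_0)$.

In this regime the magnons do rescatter, and $F_+\simeq-2\pi i\bar M$ is in general as large as $M$. All three terms of (8) are then of order $\Gamma^{-1}$. However, the second term equals $+|F_+|^2\,\mathrm{Im}\,T/\pi$ at this order and cancels the third. The product formula keeps the third term alone.

Finally, we integrate the scaling form (29) over $\nu$. Integration by parts shows that $I$ is $2\pi i$ times the positive-frequency part of the even function $m^2(k^2+m^2)^{-3/2}$. By Parseval's identity, $\int|I|^2dk_*=2\pi^2|m|^4\int dk\,|k^2+m^2|^{-3}$. The weight of the resonant line is therefore proportional to

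$$(\varepsilon^2+\Gamma^2)\int\frac{dk}{[(2k^2-\varepsilon)^2+\Gamma^2]^{3/2}}. \tag{30}$$

It scales as $|\varepsilon|^{-1/2}$ above the band, as $\Gamma^{-1/2}$ at the edge, and as $\varepsilon^{3/2}/\Gamma^2$ inside the band. Its derivative at $\varepsilon=0$ is positive.

## V. DISCUSSION

We have obtained the leading weak-damping behavior of the triple-resonance model with its final-state interaction. We now return to the questions of the Introduction.

(a) *Location.* Equation (14) proves that the symmetry directions bound the resonant region, which Refs. [4,5] had checked numerically. At $\omega=1.4$, Eq. (15) gives two windows, $1.4<\lambda_i<1.463$ and $3.929<\lambda_i<3.937$. They agree with the positions $2\Delta+2.9J$ and $2\Delta+7.9J$ of Ref. [6].

(b) *Line shape.* On the lattice only isolated magnon directions resonate. The approach to resonance in (26) therefore has exponent $5/2$. The exponent $3$ of Refs. [4,6] results from treating the dispersions as isotropic.

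(c) *Two-magnon peak.* The peak comes from $T(\omega)$, which is absent from (24), (26) and (29). This holds for any fixed interaction strength. At weak damping, a rise of the intensity at $\omega=1.4$ signals that the direct resonant line is passing through the peak position.

(d) *Top of the band.* Since $\Psi(0)=-i\pi$, Eq. (29) confirms the inverse-linear law of CF for $|\varepsilon|\gg\nu^2,\Gamma$, with a coefficient independent of $V$. The integrated weight (30), however, has no maximum at the band edge.

In all three regimes the Raman tensor is proportional to $\mathbf n\otimes\mathbf n$. By (25), the leading terms obey the parameter-free relation

$$R_{A_{1g}}=R_{B_{1g}}+2R_{B_{2g}}. \tag{31}$$

CF quote a measured $A_{1g}$ intensity of about half the $B_{1g}$ one. That ratio cannot come from the leading singular term of this model.

The limits of the calculation should be kept in mind. The upper window in (a) is only about $0.016J$ wide, so realistic damping will not resolve it. Equation (29) is the more relevant form there, although using it at $\nu=0.4$ is an extrapolation. When $\Gamma$ is not small, the subleading terms containing $T$ can be important, and Eq. (5) must be evaluated in full. We have not treated the other vertex diagrams, particle–hole asymmetry, or magnon damping.

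## APPENDIX

### 1. Regions without a pinch

We split each integral by a smooth partition of unity and exponentiate the denominators that vanish in a given patch. If there is no pinch, the gradient of the phase is at least a constant times $\sum|t_j|$, and its imaginary part is nonnegative. Repeated integration by parts (Ref. [12], Theorem 7.7.1) makes the momentum integral decay faster than any power of $\sum|t_j|$. The patch contributes $O(1)$, uniformly in $\Gamma$ and in nearby parameters.

The point $\mathbf q=0$, where $\Omega_q$ is not smooth, needs a separate remark. Near it $\eta\ne0$, and $W$ is bounded together with its $\mathbf k$ derivatives. The $\mathbf k$ gradients of $A$, $B$ and $D$ are all close to $-\nabla\xi_k$. For $0<\lambda_f<\lambda_i<4$, this vector is nonzero wherever one of them vanishes. The argument above, applied at fixed $\mathbf q$, shows that $M$ is bounded there.

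### 2. At most two vanishing denominators

Any two of $A$, $B$, $\eta$ have independent gradients in $(\mathbf k,\mathbf l)$ at their common zeros. We therefore need only consider $D$ vanishing alone or with one other denominator $X$. We use $\mathrm{Re}\,X$ as a coordinate.

On its level sets $\mathrm{Re}\,D$ is analytic and nonconstant. Indeed, at fixed $\mathbf q$ the trigonometric polynomial $\xi_k+\xi_{k-q}$ is not constant. At fixed $\mathbf k$ the function $\xi_l/2+\Omega_{k-l}$ is not constant, because it has a conical point. The same applies at fixed $\mathbf l$.

Some derivative of $\mathrm{Re}\,D$ along the level set is thus locally nonzero. The set $|\mathrm{Re}\,D|<\delta$ then has measure $O(\delta^r)$ for some $0<r<1$, uniformly on nearby level sets. Since $\mathrm{Im}\,D\ge\text{const}\cdot\Gamma$, the integrals of $|D|^{-1}$ and $|D|^{-2}$ over a level set are $O(\Gamma^{r-1})$ and $O(\Gamma^{r-2})$.

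We now split the remaining integral at $|\mathrm{Re}\,X|=\Gamma$. For $X=\eta$, the second bound controls the principal value. The total is $O(\Gamma^{r-1}\ln\Gamma^{-1})$, as used in Sec. IV A.

For the on-shell amplitude $M$, the only pinch besides the triple resonance is a stationary zero of $D$ alone. The same estimate bounds it by $O(\Gamma^{r-1})$, as used in Sec. III B.

### 3. Generic photon energies

With the times normalized by $\sum|t_j|=1$, the pinch conditions define a semialgebraic set in the sines and cosines of the momenta, $\Omega_q$, the times, and $\lambda_{i,f}$. Such a set is a finite union of smooth pieces, on each of which every $t_j$ is either identically zero or nowhere zero. Differentiating the vanishing denominators along a piece and using (20), we find

$$(a+h)\,d\lambda_i+(b-h)\,d\lambda_f=0.$$

Both coefficients vanish only if all the times do. Each piece therefore projects onto a set of dimension at most one in the plane of photon energies.

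### 4. Interference between resonant points

Two points can interfere only if their $\mathbf q$ coincide after folding into the zone. Take the octant $0<w<u$ and put $(Q_1,Q_2)=(u+u',w+w')$. From the axis to the diagonal, $Q_1$ increases and $Q_2$ decreases.

The root with $z<0$ lies nearer the diagonal and has $Q_2^-<\pi/2<Q_1^-$. The root with $z>0$ has both coordinates on one side of $\pi/2$. Its folded coordinates then either both exceed $Q_2^-$ or both exceed $\pi-Q_1^-$. The two roots never coincide.

Within one root, two points coincide only if $Q_1+Q_2=\pi$. They are then mirror images, with opposite $d$ to first order. Their cross term is proportional to the integral of $(d+i\Lambda)^{-3}$ over $d$, which is zero.

### 5. Top of the band

We first bound $F_-$ near $\lambda_i=4$, $\omega=1$. At this point $\mathrm{Re}\,D=2\Omega_k^2+2\Omega_l^2-\Omega_q$. For $\varepsilon=O(\Gamma)$ we have $|A|\ge\text{const}\,(k^2+\Gamma)$ and $N=O(|\mathbf k|)$, so $\int_k|\mathbf k|/|A|$ is bounded. There are four regions.

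*Both $\mathbf k$ and $\mathbf q$ small.* Here $B$ and $\eta$ are nonzero, and $\partial\,\mathrm{Re}D/\partial|\mathbf q|$ is bounded away from zero. The $\mathbf q$ integral of $1/|D|$ is $O(\ln\Gamma^{-1})$.

*Only $\mathbf q$ small.* Only $B$ can vanish, and its $\mathbf k$ gradient is nonzero.

*Only $\mathbf k$ small.* At $\mathbf k=0$,

$$\mathrm{Re}\,B=4\Omega_q^2-1,\qquad\mathrm{Re}\,D=\Omega_q(2\Omega_q-1),\qquad-\eta=2\Omega_q-1 .$$

All three vanish only at $\Omega_q=1/2$ and increase with $\Omega_q$ there. The $\mathbf q$ integral in $F_-$ has no pinch and is uniformly bounded.

*Neither small.* Now $A\neq0$. Since $B$ and $\eta$ cannot pinch by themselves, a pinch needs $t_D>0$ and $\Omega_q=2\Omega_k^2+2\Omega_l^2$. Then $0<\Omega_k^2\le1/2$, so $\nabla\xi_k\ne0$, and (20) gives $\nabla\xi_l\ne0$. Cases (i) and (ii) of Sec. IV A therefore apply. In case (i), $\eta=0$ gives $\Omega_k,\Omega_l\le1/2$. Hence $u,u'\le\pi/6$, contradicting $\sigma>\pi/2$. In case (ii), $\Omega_q<(\Omega_k+\Omega_l)/2<f(\sigma)=\Omega_q$, again a contradiction.

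Together these give $F_-=O(\ln\Gamma^{-1})$.

It remains to bound the error in (27). Away from $\mathbf k=0$, an on-shell pinch would be a stationary point of $\xi_k+\xi_{k-q}$ with value 7, so that both terms are at least 3. The Hessian determinant of $\xi$ is a positive multiple of $1-s-3p$. It is positive on the convex set $\xi\ge3$, where $s+p\le1/3$, so $\xi$ is strictly concave there. The stationary point would be the unique maximum, yet $\mathbf k=0$ also gives the value 7. There is thus no such pinch.

We divide the neighborhood of $\mathbf k=0$ into $O(\ln\Gamma^{-1})$ overlapping regions, in each of which $\varrho=\sqrt{k^2+\Gamma}$ varies by a bounded factor. After $\mathbf k$ is rescaled by $\varrho$, the denominator $A/\varrho^2$ stays away from zero. The denominators $B$, $D$ and their linear approximations all decrease with $k_n$, so part 1 applies in each region.

The leading integrand contributes $O(\varrho^{-1})$ per region. The neglected terms have one more power of $\varrho$ and contribute $O(1)$ per region. Extending the leading integrand to the whole plane adds $O(1)$. The total error is $O(\ln\Gamma^{-1})$.
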